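\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\gn}[1]{\|#1\|_{*}}
\newcommand{\lp}{\lambda'}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A two-loop test of the pp-wave correspondence\\[4pt]
for any number of impurities}

\vspace{25pt}
{\bf Abstract}
\end{center}

\noindent
We test the relation $H_{\rm string}/\mu=\Delta-J$ between pp-wave string field theory and ${\cal N}=4$ Super Yang-Mills at order $g_2\lambda'^2$. At this order Spradlin and Volovich found that the two-impurity matrix elements disagree by a factor of two. We calculate the splitting matrix element of the two-loop dilatation operator in the $SU(2)$ sector, for any number of impurities and any mode numbers. It exceeds the three-string vertex by $\frac18(E_i-E_f)^2$ times the free overlap of the two states. It follows that\\
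{\bf (1)} the two theories give the same two-loop amplitude for every decay of one string into two in this sector; and\\
{\bf (2)} the off-shell matrix elements agree as well, once the renormalisation point at which the operators are orthonormalised is shifted by a constant, the same for all states.\\
This resolves the factor of two. We also find the two-loop correction to the three-impurity decay widths, and a bound on two-loop anomalous dimensions which holds at every $N$.

\newpage

\section{Introduction}

The proposal of Berenstein, Maldacena and Nastase \cite{BMN}, extended to interacting strings in \cite{GMR}, identifies the light-cone Hamiltonian of strings in the pp-wave background with the dilatation operator of ${\cal N}=4$ SYM,
\begin{equation}\label{ham}
\frac1\mu H_{\rm string}=\Delta-J\ .
\end{equation}
Here $N,J\to\infty$, with the loop and genus counting parameters
\begin{equation}
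\lp=\frac{g_{\rm YM}^2N}{J^2}\ ,\qquad g_2=\frac{J^2}{N}
\end{equation}
held fixed. At first order in $g_2$ the left hand side of \eqref{ham} is the three-string vertex of \cite{SV,PS}. Its matrix elements are known to all orders in $\lp$, up to a common normalisation \cite{HSSV}.

At order $g_2\lp$ the relation is well tested. The comparison is made in the basis obtained by acting on the BMN operators with $S^{-1/2}$, where $S$ is their matrix of overlaps \cite{GMR,PSVVV,GMP}. Georgiou, Khoze and Travaglini \cite{GKT} found agreement in this basis for two vector impurities, for one vector and one scalar, and for any number of scalars. Identical scalars had been treated in \cite{GMP}, and fermions were added in \cite{GT}.

At the next order there is a puzzle. The two-loop dilatation operator of the $SU(2)$ sector was determined at finite $N$ by Beisert, Kristjansen and Staudacher \cite{BKS}. Spradlin and Volovich \cite{SV3} compared it with the vertex for a string with modes $\pm m$ which splits into a ground state and a string with modes $\pm n$ and momentum fraction $y$. With $k=n/y$, the one-loop matrix element is multiplied by
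\begin{equation}\label{puzzle}
1-\frac{\lp}{4}(m^2+k^2)\quad\text{(gauge theory)}\ ,\qquad
1-\frac{\lp}{2}(m^2+k^2)\quad\text{(string theory)}\ .
\end{equation}
They suggested that the order of limits might be responsible. The authors of \cite{GPl,GPa} stressed that \eqref{puzzle} compares matrix elements and not observables, and left the question open.

Two impurities cannot settle it at order $g_2$, because their splitting amplitude vanishes on shell. Decays into two strings begin with three impurities \cite{Bond,GPl}. For these states the shortcut used in \cite{BKS,SV3} is not available, since the two-loop operator is no longer proportional to the square of the one-loop operator \cite{GPl}.

In this paper we carry the many-impurity test of \cite{GKT} to two loops in the $SU(2)$ sector. Let $i$ be a one-string state and $f$ a two-string state, with free energies $E_i$, $E_f$ and overlap $C=S_{fi}$. We calculate the gauge theory matrix element $\Gamma_{fi}$ in the $S^{-1/2}$ basis, and show that for any number of impurities
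\begin{equation}\label{main}
\boxed{\ \frac1\mu\bra fH_{\rm string}\ket i=\Gamma_{fi}-\frac18(E_i-E_f)^2\,C+O(\lambda'^3)\ }
\end{equation}
at order $g_2$. This has two consequences.\\
{\bf (1)} The on-shell amplitudes agree at two loops. As far as we know, this is the first basis-independent test of \eqref{ham} at order $g_2\lambda'^2$.\\
{\bf (2)} The mismatch \eqref{puzzle} is an effect of the renormalisation scheme. Beyond one loop the $S^{-1/2}$ basis depends on the distance $|x|$ at which the overlaps are measured. At $x^2\Lambda^2=e^{1/2}$, where $\Lambda$ is the renormalisation scale of \cite{BKS}, the extra term in \eqref{main} is absorbed for all states at once.

Our inputs are the dilatation operator of \cite{BKS} and the vertex of \cite{SV,PS,HSSV}. The impurities are copies of one complex scalar, so that they form the highest weight of a symmetric traceless tensor of $SO(4)$. We make no two-loop claim for vector impurities or for general scalar flavours. Nor do we address the mass shift at order $g_2^2$ \cite{GPa,GORSY} or non-extremal three-point functions \cite{SZ}, which need further input on the string side. As in \cite{GKT}, the gauge theory is expanded in loops before $J$ is taken large.

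In section 2 we describe the two-loop operator and the scale dependence of the string basis. In section 3 we state the field theory result, evaluate the string amplitude, and derive \eqref{main}. The field theory result is derived in sections 4 and 5. The first of these gives a formula valid at finite $J$, and the second takes its BMN limit with an estimate of the error. Two appendices contain the Neumann coefficients and the colour algebra.

\section{The two-loop dilatation operator and the string basis}

We consider $U(N)$ invariant polynomials in two complex scalars $Z$ and $X$. With respect to the free two-point function, the adjoint of multiplication by $\Phi\in\{Z,X\}$ is the matrix derivative $\check\Phi$. Define
\begin{equation}
A=[Z,X]\ ,\qquad B_\Phi=[A,\Phi]\ ,\qquad g^2=\frac{g_{\rm YM}^2N}{8\pi^2}\ .
\end{equation}
In Appendix B we show that the anomalous dimension operator of \cite{BKS} can be written as
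\begin{equation}\label{H}
H=g^2H_1-\frac{g^4}{2}H_2\ ,\qquad
H_1=\frac1N\Tr AA^\dagger\ ,\qquad
H_2=\frac1{N^2}\sum_\Phi\Tr B_\Phi B_\Phi^\dagger\ .
\end{equation}
The same three-field structure appears in the spin-bit form of \cite{bits2}. We also show there that
\begin{equation}\label{ineq}
0\le H_2\le H_1^2\ .
\end{equation}
Hence every anomalous dimension $g^2\gamma_1+g^4\gamma_2+\cdots$ in this sector satisfies $-\gamma_1^2/2\le\gamma_2\le0$, for all $N$ and all lengths. In particular, BMN scaling at one loop, $\gamma_1=O(J^{-2})$, implies $\gamma_2=O(J^{-4})$ at any value of $g_2$.

Next we define the BMN operators. They contain $M$ impurities $X$ and $L=J+M$ fields in all. We identify a word $w$ of length $L$ with a state of a spin chain, and denote by $b_x$ the operator which turns a $Z$ at site $x$ into an $X$ and annihilates an $X$. For integers $m_a$ with $\sum_am_a=0$, put
\begin{equation}\label{state}
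\ket i=L^{-M/2}\prod_{a=1}^M\Big(\sum_{x=1}^Le^{2\pi i m_ax/L}\,b_x\Big)\ket{Z\cdots Z}\ .
\end{equation}
Let $\ket f$ be the product of two states of this form, on the first $L_1$ and the last $L_2$ sites. Here $L_r/L=\alpha_r+O(1/J)$, with $\alpha_1=y\in(0,1)$ and $\alpha_2=1-y$, and we take $L_1\ne L_2$ to avoid a symmetry factor. The $a$-th impurity of $\ket f$ lies on string $r_a\in\{1,2\}$ and has mode number $n_a$. We write $k_a=n_a/\alpha_{r_a}$. Both strings are level matched, so $\sum_ak_a=0$. The operators are
\begin{equation}\label{ops}
{\cal O}_i=\frac1{\sqrt L}\sum_w\langle w\ket i\,\Tr w\ ,\qquad
{\cal T}_f=\frac1{\sqrt{L_1L_2}}\sum_{w_1,w_2}\langle w_1w_2\ket f\,\Tr w_1\,\Tr w_2\ .
\end{equation}
Mode numbers may coincide. The norms then contain the same factorials as the corresponding products of string oscillators, and we leave these in place on both sides. The planar anomalous dimensions in the BMN limit are
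\begin{equation}\label{E}
E_i=\sum_a\Big(\frac{\lp}{2}m_a^2-\frac{\lambda'^2}{8}m_a^4\Big)\ ,\qquad
E_f=\sum_a\Big(\frac{\lp}{2}k_a^2-\frac{\lambda'^2}{8}k_a^4\Big)\ .
\end{equation}

In the scheme of \cite{BKS}, the matrix of two-point functions with the free propagators and $N^L$ divided out is
\begin{equation}
G(\tau)=S\,e^{-\tau H}\ ,\qquad \tau=\log(x^2\Lambda^2)\ ,
\end{equation}
where $S$ is the tree-level overlap. The prescription used in \cite{GKT} takes $S=G(0)$ and $T=-G'(0)$, and forms $\Gamma=S^{-1/2}TS^{-1/2}$. Thus $G=S^{1/2}e^{-\tau\Gamma}S^{1/2}$. To first order in $g_2$, with $\bar E=\frac12(E_i+E_f)$ and $\delta E=E_i-E_f$, this reads
\begin{equation}\label{Gform}
G_{fi}(\tau)=e^{-\tau\bar E}\Big[C\cosh\frac{\tau\,\delta E}{2}-\frac{2\,\Gamma_{fi}}{\delta E}\sinh\frac{\tau\,\delta E}{2}\Big]\ .
\end{equation}

The precise meaning of the BMN limit at two loops is the following. We take the coefficient of $1/N$ in $G_{fi}$, expand it to first order in $H_2$, and send $J\to\infty$ at fixed $t=\lp\tau>0$. This keeps the leading and next-to-leading logarithms. We show in section 5 that the limit has the form \eqref{Gform}, and we read off $C$ and $\Gamma_{fi}$ from it.

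There is nothing special about the point $\tau=0$, which moves when $\Lambda$ is rescaled. Let us apply the same prescription at $\tau=\tau_0$. We multiply each operator by $e^{\tau_0E/2}$ to restore its planar normalisation, which multiplies $G_{fi}$ by $e^{\tau_0\bar E}$. The new matrix element, $T_{fi}-\bar ES_{fi}$, is then
\begin{align}
\Gamma_{fi}(\tau_0)&=\Gamma_{fi}\cosh\frac{\tau_0\,\delta E}{2}-\frac{C\,\delta E}{2}\sinh\frac{\tau_0\,\delta E}{2}\nonumber\\
&=\Gamma_{fi}-\frac{\tau_0}{4}(E_i-E_f)^2\,C+O(\lambda'^3)\ .\label{shift}
\end{align}
In the notation of \cite{GKT} this is a unitary rotation $\Gamma\to V^\dagger\Gamma V$, with
\begin{equation}\label{V}
V=1+\frac{\tau_0}{4}\,[S,H_0]+\cdots\ ,
\end{equation}
where $H_0$ is the diagonal matrix \eqref{E}. One-loop tests fix $V=1+O(\lp)$, and so they cannot determine $\tau_0$.

\section{The correspondence at two loops for an arbitrary number of impurities}

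Both calculations are expressed through the overlap of a plane wave on the long string with a plane wave on a short one. With $\sigma_1=0$, $\sigma_2=y$ and $r=r_a$, this is
\begin{equation}\label{c}
c_a(m)=\frac1{\sqrt{\alpha_r}}\int_{\sigma_r}^{\sigma_r+\alpha_r}\!d\sigma\;e^{2\pi im\sigma}e^{-2\pi ik_a(\sigma-\sigma_r)}\ .
\end{equation}
It satisfies
\begin{equation}\label{fact}
(m-k_a)\,c_a(m)=\frac{(-1)^{r_a+1}}{\sqrt{\alpha_{r_a}}}\cdot\frac{e^{i\pi my}\sin\pi my}{\pi}\ .
\end{equation}
This holds also for $m=k_a$, when both sides vanish. For a function $F$ of the mode numbers we define
\begin{equation}\label{bracket}
\av F=g_2\sqrt{\frac{y(1-y)}{J}}\ \sum_{\pi\in S_M}F(m_{\pi(1)},\ldots,m_{\pi(M)};k_1,\ldots,k_M)\prod_{a=1}^Mc_a(m_{\pi(a)})\ .
\end{equation}
We also write $d_a=m_a-k_a$ and $s_a=m_a+k_a$. Level matching gives $\sum_ad_a=0$ for every permutation.

\subsection{The result in field theory}

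The calculation of sections 4 and 5 gives $C=\langle\!\langle1\rangle\!\rangle$ and
\begin{equation}\label{field}
\Gamma_{fi}=\av{\ \frac{\lp}{4}\sum_a(m_a-k_a)^2-\frac{\lambda'^2}{16}\sum_a(m_a^2-k_a^2)^2\ }\ .
\end{equation}
The first term is the one-loop result of \cite{GKT} for this sector, in which the contractions between impurities of the same string are absent. The second term is the two-loop correction.

\subsection{The result in string field theory}

Introduce rapidities by
\begin{equation}
\sinh\theta_a=\sqrt{\lp}\,m_a\ ,\qquad\sinh\theta_a'=\sqrt{\lp}\,k_a\ .
\end{equation}
Since $X$ is a null direction of $SO(4)$, each oscillator of the long string must be contracted with an oscillator of a short string. By \eqref{Nhat}, each contraction gives $c_a(m_a)\,\xi_a$ times a phase, where
\begin{equation}\label{xi}
\xi_a=\frac{\cosh\frac12(\theta_a+\theta_a')}{\sqrt{\cosh\theta_a\cosh\theta_a'}}\ .
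\end{equation}
By level matching, the phases multiply to $(-1)^M$. The prefactor acts on one contraction at a time and, by \eqref{pref}, multiplies it by $-2\sinh^2\frac12(\theta_a-\theta_a')$. We keep the normalisation \eqref{norm}, which was fixed at one loop, without any correction. Then, to all orders in $\lp$,
\begin{equation}\label{stringall}
\frac1\mu\bra fH_{\rm string}\ket i=\av{\ \sum_a\sinh^2\frac{\theta_a-\theta_a'}{2}\ \prod_b\xi_b\ }\ .
\end{equation}
The expansions we need are
\begin{align}
\sinh^2\frac{\theta-\theta'}{2}&=\frac12\Big(\sqrt{(1+\lp m^2)(1+\lp k^2)}-\lp mk-1\Big)\nonumber\\
&=\frac{\lp}{4}(m-k)^2-\frac{\lambda'^2}{16}(m^2-k^2)^2+\cdots\ ,\\
\xi&=1-\frac{\lp}{8}(m-k)^2+\cdots\ .
\end{align}
The prefactor alone therefore reproduces \eqref{field}. The correction to the Neumann coefficients gives one more term:
\begin{equation}\label{string}
\frac1\mu\bra fH_{\rm string}\ket i=\Gamma_{fi}-\frac{\lambda'^2}{32}\av{\Big(\sum_ad_a^2\Big)^2}+O(\lambda'^3)\ .
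\end{equation}

\subsection{Comparison of the two results}

For an individual permutation, the last term of \eqref{string} does not vanish on shell. The sum over permutations does vanish there, because of the identity
\begin{equation}\label{identity}
\av{\Big(\sum_ad_a^2\Big)^2}=\Big(\sum_am_a^2-\sum_ak_a^2\Big)^2\,C\ .
\end{equation}
To prove it, fix $a<b$. The right hand side of \eqref{fact} is a function of $a$ times a function of $m$. Hence $d_ad_b\,c_a(m_a)c_b(m_b)$ is symmetric under $m_a\leftrightarrow m_b$. Pairing the permutations which differ by this exchange, we find
\begin{equation}\label{antisym}
\av{\,d_ad_b\,(m_a-m_b)(k_a-k_b)\,}=0\ .
\end{equation}
Now $4(m_a-m_b)(k_a-k_b)=(s_a-s_b)^2-(d_a-d_b)^2$. Moreover, since $\sum_ad_a=0$, any numbers $x_a$ satisfy
\begin{equation}
\sum_{a<b}d_ad_b(x_a-x_b)^2=\sum_ad_a\sum_bd_bx_b^2-\Big(\sum_ad_ax_a\Big)^2=-\Big(\sum_ad_ax_a\Big)^2\ .
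\end{equation}
Summing \eqref{antisym} over pairs, we see that $(\sum d_a^2)^2$ and $(\sum d_as_a)^2$ have the same bracket. Finally, $\sum d_as_a=\sum m_a^2-\sum k_a^2$ does not depend on the permutation. This proves \eqref{identity}.

Since $E_i-E_f=\frac{\lp}{2}(\sum m_a^2-\sum k_a^2)+O(\lambda'^2)$, equations \eqref{string} and \eqref{identity} give \eqref{main}. Comparing with \eqref{shift}, we conclude that
\begin{equation}\label{agree}
\frac1\mu\bra fH_{\rm string}\ket i=\Gamma_{fi}\big(\tau_0=\tfrac12\big)+O(\lambda'^3)
\end{equation}
for all $M$, all mode numbers, all distributions of the impurities and all $y$. The only quantity that has been adjusted is the number $\tau_0$. On shell nothing has been adjusted, since a change of basis of order $g_2$ shifts $\Gamma_{fi}$ by a multiple of $E_i-E_f$.

\subsection{Two and three impurities}

For $M=2$ the modes are $\pm m$ and $\pm k$. By \eqref{fact}, the two permutations in \eqref{bracket} have weights $\beta/(m-k)^2$ and $\beta/(m+k)^2$, with a common factor $\beta\propto\sin^2\pi my$. Therefore
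\begin{equation}
\Gamma_{fi}=\beta\lp\Big[1-\frac{\lp}{4}(m^2+k^2)\Big]\ ,\qquad
\frac18(E_i-E_f)^2C=\frac{\beta\lambda'^2}{4}(m^2+k^2)\ .
\end{equation}
We recover both expressions in \eqref{puzzle}. The first was obtained in \cite{SV3} by a different method, and so it checks \eqref{field}.

For $M=3$ the on-shell amplitude can be summed. Three numbers with vanishing sum obey $\sum x_a^4=\frac12(\sum x_a^2)^2$. With $Q=\sum m_a^2$ this gives $E_i=\lp Q/2-\lambda'^2Q^2/16$, and the mass shell is $\sum k_a^2=Q$, as at one loop. On it $\sum d_as_a=0$. Applying the same relation to $x=d+\epsilon s$ and taking the term in $\epsilon^2$, we get
\begin{equation}
\sum_ad_a^2s_a^2=\frac16\sum_ad_a^2\sum_bs_b^2=\frac{2Q}{3}\sum_ad_a^2-\frac16\Big(\sum_ad_a^2\Big)^2\ .
\end{equation}
The last term drops out by \eqref{identity}, so the one-loop amplitude is multiplied by $1-\lp Q/6$.

Suppose that $m_1m_2m_3\ne k_1k_2k_3$. The polynomial $q(z)=\prod_b(z-k_b)$ satisfies $q(m_a)=m_1m_2m_3-k_1k_2k_3$ and $\sum_aq'(m_a)=3Q/2$. Using $\sum d_a^2=-2d_1d_2d_3\sum d_a^{-1}$, we find
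\begin{equation}
\sum_\pi\frac{\sum_ad_a^2}{d_1d_2d_3}=-4\sum_a\frac{q'(m_a)}{q(m_a)}=-\frac{6Q}{m_1m_2m_3-k_1k_2k_3}\ .
\end{equation}
In both theories the decay amplitude is thus
\begin{equation}\label{three}
\Gamma_{fi}=-\frac{3}{2}\,g_2\sqrt{\frac{y(1-y)}{J}}\ \frac{\lp Q\,(1-\lp Q/6)}{m_1m_2m_3-k_1k_2k_3}\ \prod_{a=1}^3\frac{(-1)^{r_a+1}\sin\pi m_ay}{\pi\sqrt{\alpha_{r_a}}}\ .
\end{equation}
This is non-zero, for example, for $m=(1,2,-3)$ and $n=(1,-1,0)$ on string 1, at $y=1/\sqrt7$. So the on-shell test is not empty.

The golden rule divides $|\Gamma_{fi}|^2$ by $|dE_f/dy|$, which acquires a factor $1-\lp Q/4$ at two loops. Every partial width of a three-impurity state at order $g_2^2$ is therefore its one-loop value times
\begin{equation}
1-\frac{\lp}{12}\,(m_1^2+m_2^2+m_3^2)+O(\lambda'^2)\ .
\end{equation}

\section{A technical aside: the two-point function at order $1/N$}

In this section we reduce the non-planar correlator to a matrix element on a single spin chain. No large $J$ approximation is made. The argument uses the fact that both terms of \eqref{H} are sums of squares. At one loop and for two impurities, such a factorisation was found in \cite{SV3}. One-loop splitting of spin chains was studied in \cite{PPZ,CJJK}.

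Let $(\cdot,\cdot)$ be the planar scalar product on multi-trace operators, and let a star denote the adjoint with respect to it. For operators with $\ell$ fields, the full free scalar product is $N^\ell(\cdot,S\,\cdot)$, where
\begin{equation}
S=1+\frac{\Sigma}{N}+O(N^{-2})
\end{equation}
and $\Sigma$ splits one trace or joins two \cite{VV,PSVVV}. We treat $S$ as a power series in $1/N$.

Introduce an auxiliary matrix $\eta$. On operators linear in $\eta$, let $W$ be the substitution $\eta\to A$, and let $W_\Phi$ be the substitution $\eta\to B_\Phi$. These maps act inside a trace and do not depend on $N$. Their adjoints in the full scalar product are $W^\dagger=\Tr\eta A^\dagger$ and $W_\Phi^\dagger=\Tr\eta B_\Phi^\dagger$. Hence
\begin{equation}
NH_1=WW^\dagger\ ,\qquad N^2H_2=\sum_\Phi W_\Phi W_\Phi^\dagger\ .
\end{equation}
Since $W$ adds one field and $W_\Phi$ adds two, the two kinds of adjoint are related by
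\begin{equation}
W^\dagger=N\,S^{-1}W^*S\ ,\qquad W_\Phi^\dagger=N^2S^{-1}W_\Phi^*S\ .
\end{equation}
Put $\kappa=J^2/8\pi^2$, so that $g^2=\lp\kappa$. Then $H=\lp KS$, with
\begin{equation}
K=\kappa\,WS^{-1}W^*-\frac{\lp\kappa^2}{2}\sum_\Phi W_\Phi S^{-1}W_\Phi^*\ ,
\end{equation}
and the two-point function is
\begin{equation}\label{laplace}
G(\tau)=\oint\frac{dz}{2\pi i}\,e^{-tz}\,\tilde G(z)\ ,\qquad
\tilde G(z)=S(z-KS)^{-1}=(zS^{-1}-K)^{-1}\ .
\end{equation}
All the dependence on $N$ is now in $S^{-1}$. If $K_0$ is the planar limit of $K$, the term of order $1/N$ in $\tilde G$ is
\begin{equation}\label{first}
\frac1N\,\frac1{z-K_0}\Big(z\Sigma-\kappa\,W\Sigma W^*+\frac{\lp\kappa^2}{2}\sum_\Phi W_\Phi\Sigma W_\Phi^*\Big)\frac1{z-K_0}\ .
\end{equation}

We translate this into spin chain language. Regard $A=ZX-XZ$ and
\begin{equation}\label{Bwords}
B_Z=2ZXZ-XZZ-ZZX\ ,\qquad B_X=ZXX-2XZX+XXZ
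\end{equation}
as states on two and three neighbouring sites. With $P_{x,x'}$ the permutation of two sites, define
\begin{equation}\label{dens}
\chi_x=\ket A\bra A=1-P_{x,x+1}\ ,\qquad
\rho_x=\sum_\Phi\ket{B_\Phi}\bra{B_\Phi}=2\chi_x+2\chi_{x+1}-(1-P_{x,x+2})\ ,
\end{equation}
and
\begin{equation}\label{h}
h=h_1-\frac{\lp}{2}h_2\ ,\qquad h_1=\kappa\sum_x\chi_x\ ,\qquad h_2=\kappa^2\sum_x\rho_x\ .
\end{equation}
We need three versions of these operators, all acting on the same $L$ sites:\\
$\bullet$ $h$, for one closed chain of length $L$;\\
$\bullet$ $h'$, for two closed chains of lengths $L_1$ and $L_2$;\\
$\bullet$ $h^o$, for two open chains of lengths $L_1$ and $L_2$.

Let $v$ be any state invariant under rotations of the long chain, and $u$ any state invariant under rotations of each short chain. Define ${\cal O}_v$ and ${\cal T}_u$ as in \eqref{ops}. These maps preserve the planar norm, because $(\Tr w,\Tr w')$ counts the rotations which take $w$ to $w'$. The same rule gives
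\begin{align}
W^*{\cal O}_v&=\sqrt L\,\sum_w\langle Aw\ket v\,\Tr\eta w\ ,\nonumber\\
W^*{\cal T}_u&=\sqrt{\frac{L_1}{L_2}}\sum_{w_1,w_2}\langle Aw_1w_2\ket u\,\Tr\eta w_1\,\Tr w_2+(1\leftrightarrow2)\ ,\label{Wstar}
\end{align}
and likewise for $W_\Phi^*$, with $B_\Phi$ in place of $A$. It follows that $K_0$ acts as $h$ on single traces and as $h'$ on double traces.

A leading contraction of $\Tr w_1\Tr w_2$ with $\Tr w$ is a choice of a starting point in each of the three traces such that $w=w_1w_2$. There are $LL_1L_2$ choices, and they contribute equally. Hence
\begin{equation}
({\cal T}_u,\Sigma\,{\cal O}_v)=\sqrt{LL_1L_2}\;\langle u\ket v\ .
\end{equation}
In the contraction of the two expressions in \eqref{Wstar}, the letters $\eta$ must be paired. For the term displayed, we are left to choose one of the $L_2$ starting points of $w_2$, and the place at which $w_2$ is inserted in $\Tr\eta w_1$. That place cannot be inside $\eta$. Taking it as the origin of the first chain, we see that $A$ runs over the positions which lie entirely within the open chain. The numerical factor is $\sqrt L\sqrt{L_1/L_2}\,L_2=\sqrt{LL_1L_2}$. The second chain and the words $B_\Phi$ are treated in the same way, so
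\begin{align}
\kappa\,(W^*{\cal T}_u,\Sigma\,W^*{\cal O}_v)&=\sqrt{LL_1L_2}\;\bra uh_1^o\ket v\ ,\nonumber\\
\kappa^2\sum_\Phi(W_\Phi^*{\cal T}_u,\Sigma\,W_\Phi^*{\cal O}_v)&=\sqrt{LL_1L_2}\;\bra uh_2^o\ket v\ .
\end{align}
Substituting in \eqref{first}, we obtain the order $1/N$ correlator at finite length:
\begin{equation}\label{exact}
\tilde G_{fi}(z)=\frac{\sqrt{LL_1L_2}}{N}\;\bra f\,\frac1{z-h'}\,(z-h^o)\,\frac1{z-h}\,\ket i\ .
\end{equation}
The factor in front equals the one in \eqref{bracket}, up to relative corrections of order $1/J$.

\section{A technical aside: the BMN limit at two loops}

We would like to replace $h$ and $h'$ in \eqref{exact} by the BMN energies. This step needs justification. The states $\ket i$ and $\ket f$ are not eigenstates, and in general $h_2\ket i$ has norm of order $J^{3/2}$, coming from configurations in which two impurities meet. We show that these configurations do not contribute to the limit. Throughout, $M$, $y$ and the mode numbers are fixed.

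\subsection{The planar states}

On two-letter words, the vanishing of the three-site antisymmetriser gives $\{\chi_x,\chi_{x+1}\}=\chi_x+\chi_{x+1}-(1-P_{x,x+2})$. Together with $\chi_x^2=2\chi_x$, this shows that $h_1^2-h_2$ is $\kappa^2$ times the sum of $\chi_x\chi_{x'}$ over disjoint links. Each such product is positive, and so is each $\rho_x$. Thus
\begin{equation}\label{order}
0\le h_2^o\le h_2\le h_1^2\ ,\qquad 0\le h_2^o\le h_2'\le h_1'^{\,2}\ .
\end{equation}

Let $p_a=2\pi m_a/L$, $e_1=\kappa\sum_a4\sin^2\frac{p_a}2$ and $e_2=\kappa^2\sum_a16\sin^4\frac{p_a}2$. We claim that the vector $\zeta=(h_1-e_1)\ket i$ satisfies
\begin{equation}\label{quasi}
\|\zeta\|=O(J^{-1/2})\ ,\qquad\big\|(h_2-e_2)\ket i-2h_1\zeta\big\|=O(J^{-1/2})\ .
\end{equation}
The vector $\zeta$ is Dyson's spin-wave interaction \cite{Dyson}. In the second relation it plays the part of the contact term in the two-loop Bethe wave function \cite{Stau}.

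Call a vector a \emph{contact term of order $q$} if its components are $O(J^{-q-M/2})$ and vanish unless two impurities are at distance at most two. There are $O(J^{M-1})$ such configurations, so its norm is $O(J^{-q-1/2})$.

The wave function of $\ket i$ is a symmetrised plane wave, restricted to distinct sites. For $j=1,2$, the operator $D_j=\sum_x(1-P_{x,x+j})$ acts on it as a free lattice Laplacian, except that hops onto occupied sites are missing. For impurities of momenta $p_a,p_b$ at sites $x$ and $x+j$, the missing hops leave the term $2e^{i(p_a+p_b)x}(1-e^{ip_aj})(1-e^{ip_bj})$. Therefore
\begin{equation}\label{dyson}
\Big(D_j-\sum_a4\sin^2\frac{jp_a}{2}\Big)\ket i=-8\sum_{a<b}\sin\frac{jp_a}{2}\sin\frac{jp_b}{2}\;\Omega_j\,\phi\ .
\end{equation}
In each term, $\phi$ is the state \eqref{state} with the factors $a$ and $b$ omitted from the product, and
\begin{equation}
\Omega_j=\sum_xe^{ip(x+j/2)}\,b_xb_{x+j}\ ,\qquad p=p_a+p_b\ .
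\end{equation}
The right hand side of \eqref{dyson} is a contact term of order 2. Since $h_1=\kappa D_1$, this proves the first part of \eqref{quasi}.

For the second part we use $[1-P_{x,x'},b_x]=(b_x-b_{x'})P_{x,x'}$, and the fact that $\chi_x$ commutes with $b_xb_{x+1}$. Writing $P=1-\chi$, we find
\begin{align}
D_1\Omega_1\phi&=2\Omega_1\phi-2\cos\frac p2\;\Omega_2\phi+\Omega_1D_1\phi-Y\phi\ ,\nonumber\\
Y&=\sum_xe^{ip(x+1/2)}\big[(b_x-b_{x-1})b_{x+1}\chi_{x-1}+b_x(b_{x+1}-b_{x+2})\chi_{x+1}\big]\ .
\end{align}
By \eqref{dyson} applied to $\phi$, the vector $\Omega_1D_1\phi$ is a contact term of order 2. A component of $Y\phi$ receives one contribution from each occupied triple $x-1,x,x+1$. Suppressing the positions of the other impurities, this contribution is
\begin{equation}
2e^{ipx}\Big\{e^{ip/2}\big[\phi(x-1)-\phi(x)\big]+e^{-ip/2}\big[\phi(x+1)-\phi(x)\big]\Big\}\ .
\end{equation}
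The terms with one derivative cancel, so $Y\phi$ is also of order 2. Hence $D_1\Omega_1\phi=2(\Omega_1-\Omega_2)\phi$, up to a contact term of order 2.

By \eqref{dens} we have $h_2=\kappa^2(4D_1-D_2)$. It now follows from \eqref{dyson} that both $\kappa^{-2}(h_2-e_2)\ket i$ and $2\kappa^{-2}h_1\zeta$ are equal to
\begin{equation}
-32\sum_{a<b}\sin\frac{p_a}{2}\sin\frac{p_b}{2}\;(\Omega_1-\Omega_2)\,\phi\ ,
\end{equation}
up to contact terms of order 4. These have norm $O(J^{-9/2})$, which proves \eqref{quasi}.

The same relations hold for $\ket f$, with $h'$ in place of $h$. They hold on each short chain separately. The cross terms in $h_1'\zeta$ are products of $\zeta$ on one chain with a bounded vector on the other, and so are $O(J^{-1/2})$.

\subsection{Removing the propagators}

After expanding in $H_2$, we take the contour in \eqref{laplace} at distance one from the positive real axis. On it $R=(z-h_1)^{-1}$ satisfies $\|R\|\le1$ and $\|h_1R\|\le1+|z|$. All constants below grow at most polynomially in $|z|$, so the estimates survive the integration for $t>0$.

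To first order in $\lp$,
\begin{equation}
\frac1{z-h}\ket i=v_0-\frac{\lp}{2}v_1\ ,\qquad v_0=R\ket i\ ,\qquad v_1=Rh_2R\ket i\ .
\end{equation}
Define $\gn v=\|v\|+\|h_1v\|$. We have $v_0=(\ket i+R\zeta)/(z-e_1)$, and \eqref{order} implies $\|Rh_2R\|\le\|h_1R\|^2$. Then \eqref{quasi} gives
\begin{equation}\label{approx}
\Big\|v_0-\frac{\ket i}{z-e_1}\Big\|_*=O(J^{-1/2})\ ,\qquad
\Big\|v_1-\frac{e_2\ket i}{(z-e_1)^2}\Big\|=O(J^{-1/2})\ .
\end{equation}
The vectors $u_0,u_1$ built from $\ket f$, $h'$ and $\bar z$ obey the same estimates, with $h_1'$ in the definition of the norm. All these vectors have the rotation invariances of their chains. To first order, the matrix element in \eqref{exact} is
\begin{equation}\label{four}
\bra{u_0}z-h_1^o\ket{v_0}-\frac{\lp}{2}\Big[\bra{u_0}z-h_1^o\ket{v_1}+\bra{u_1}z-h_1^o\ket{v_0}-\bra{u_0}h_2^o\ket{v_0}\Big]\ .
\end{equation}

To use \eqref{approx} we need two bounds, for invariant states $u$ and $v$ with $M$ impurities:
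\begin{equation}\label{bounds}
|\bra uh_2^o\ket v|\le\gn u\gn v\ ,\qquad
|\bra uh_1^o\ket v|\le{\rm const}\cdot\min\big(\|u\|\,\gn v\,,\ \gn u\,\|v\|\big)\ .
\end{equation}
The first follows from \eqref{order} and the Cauchy--Schwarz inequality.

For the second, note that $h_1-h_1^o$ consists of two terms $\kappa\chi_x$, on the links which join the segments. Rotation invariance of $v$ gives $\bra v\chi_x\ket v=\bra vh_1\ket v/(\kappa L)$. Also, $\chi_x$ is at most twice the number of impurities on its two sites, so rotation invariance of $u$ gives $\bra u\chi_x\ket u\le4M\|u\|^2/\min(L_1,L_2)$. Hence
\begin{equation}
\kappa\,|\bra u\chi_x\ket v|\le\Big(\frac{4M\kappa}{L\min(L_1,L_2)}\Big)^{1/2}\|u\|\,\gn v\ ,
\end{equation}
and the coefficient is bounded as $J\to\infty$. This gives the first entry of the minimum. The other entry follows in the same way from $h_1'-h_1^o$, with the roles of $u$ and $v$ exchanged.

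In every term of \eqref{four}, the vectors $u_1$ and $v_1$ can be measured in the norm $\|\cdot\|$, and $u_0$ and $v_0$ in the norm $\gn\cdot$. These are the norms controlled by \eqref{approx}. We may therefore substitute the approximations in \eqref{approx}, and the matrix element in \eqref{exact} becomes
\begin{equation}\label{poles}
\frac{\bra fz-h^o\ket i}{(z-E_f/\lp)(z-E_i/\lp)}+O(J^{-1/2})\ ,
\end{equation}
expanded to first order in $\lp$.

\subsection{The remaining matrix elements}

The numerator of \eqref{poles} is a sum of products of plane waves. Allowing impurities to coincide changes it by $O(1/J)$, and so does replacing the sums by integrals. The symmetrisation in $\ket f$ converts the sum over sets of sites into a sum over labelled positions, and that in $\ket i$ gives the sum over $\pi$. Thus $\langle f\ket i=\sum_\pi\prod_ac_a(m_{\pi(a)})+O(1/J)$.

By \eqref{dens}, $h_1^o$ and $h_2^o$ take differences of both wave functions, inside one of the segments. Projection on $A$ is a first difference in the position of one impurity. It gives $2\pi im_a/J$ on the ket and $-2\pi ik_a/J$ on the bra. Projection on $B_Z$ is a second difference, and gives the squares of these factors.

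Projection of a wave function $\psi$ on $B_X$ gives
\begin{equation}
\psi(x+1,x+2)-2\psi(x,x+2)+\psi(x,x+1)\ .
\end{equation}
The term with one derivative is $(\partial_1-\partial_2)\psi$ at coincident points, which vanishes by symmetry. So this projection is also of relative size $J^{-2}$. It involves one free position fewer than the $B_Z$ term, and its contribution is therefore $O(1/J)$.

Restoring the factor in \eqref{exact}, we have at leading order in $1/J$
\begin{equation}\label{num}
\frac{\sqrt{LL_1L_2}}{N}\,\bra fz-h^o\ket i=\av{\ z-\frac12\sum_am_ak_a+\frac{\lp}{8}\sum_am_a^2k_a^2\ }\ .
\end{equation}
On the other hand, the transform \eqref{laplace} of \eqref{Gform} has the denominator of \eqref{poles}, and the numerator $zC+(\Gamma_{fi}-\bar EC)/\lp$. So the limit has the form \eqref{Gform}, with $C=\langle\!\langle1\rangle\!\rangle$ and
\begin{equation}
\Gamma_{fi}=\av{\ \frac{E_i+E_f}{2}-\frac{\lp}{2}\sum_am_ak_a+\frac{\lambda'^2}{8}\sum_am_a^2k_a^2\ }\ .
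\end{equation}
Inserting \eqref{E} completes the two squares, and we arrive at \eqref{field}.

\appendix

\section{The three-string vertex}

We work in the frame $\alpha_3=-1$, in which $\lp=1/\mu^2$, and we put $\omega_{rn}=\sqrt{n^2+\mu^2\alpha_r^2}$. On states with scalar excitations only, the vertex of \cite{SV,PS}, in the form used in \cite{GKT}, is
\begin{equation}
\frac1\mu\ket{H_3}=C_{\rm norm}\sum_{r,n}\frac{\omega_{rn}}{\mu\alpha_r}\,\alpha_n^{r\dagger}\!\cdot\alpha_{-n}^r\ \exp\Big(\frac12\sum_{r,s,m,n}\hat N_{mn}^{rs}\,\alpha_m^{r\dagger}\!\cdot\alpha_n^{s\dagger}\Big)\ket0\ .
\end{equation}
For a process with $2M$ oscillators, the normalisation of \cite{GKT} is
\begin{equation}\label{norm}
C_{\rm norm}=-\frac{(-1)^M}{2}\,g_2\sqrt{\frac{y(1-y)}{J}}\ .
\end{equation}
For $m,n>0$, equations (84) and (85) of \cite{HSSV} state that, up to terms exponentially small in $\mu$,
\begin{equation}
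\bar N^{rs}_{\pm m,\pm n}=\pm\frac{(-1)^{r(m+1)+s(n+1)}\,s_{rm}s_{sn}}{2\pi(\alpha_s\omega_{rm}+\alpha_r\omega_{sn})}
\sqrt{\frac{|\alpha_r\alpha_s|(\omega_{rm}\pm\mu\alpha_r)(\omega_{sn}\pm\mu\alpha_s)}{\omega_{rm}\,\omega_{sn}}}\ ,
\end{equation}
where $s_{1m}=s_{2m}=1$ and $s_{3m}=-2\sin\pi my$. In the BMN basis,
\begin{equation}
\hat N_{mn}=\frac12\big(\bar N_{|m|,|n|}-{\rm sgn}(mn)\,\bar N_{-|m|,-|n|}\big)\ .
\end{equation}
Substituting $\omega_{3m}=\mu\cosh\theta$ and $\omega_{rn}=\mu\alpha_r\cosh\theta'$, we find for $r=1,2$
\begin{equation}\label{Nhat}
\hat N^{3r}_{mn}=\frac{(-1)^{m+r(n+1)}\sin\pi my}{2\pi\mu\sqrt{\alpha_r\cosh\theta\cosh\theta'}\;\sinh\frac12(\theta-\theta')}
=(-1)^{m+rn+1}e^{-i\pi my}\,c(m)\,\xi\ .
\end{equation}
The second form uses \eqref{fact} and $m-k=2\mu\cosh\frac12(\theta+\theta')\sinh\frac12(\theta-\theta')$. It also reproduces the zero-mode coefficients of \cite{HSSV}, including $\hat N^{3r}_{00}=-\sqrt{\alpha_r}$.

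The prefactor reverses the mode number at either end of a contraction. Since $\hat N_{-m,n}=\hat N_{m,-n}$, it replaces $\hat N^{3r}_{mn}$ by
\begin{equation}\label{pref}
(\cosh\theta'-\cosh\theta)\,\hat N^{3r}_{m,-n}=-2\sinh^2\frac{\theta-\theta'}{2}\;\hat N^{3r}_{mn}\ .
\end{equation}

\section{The two-loop operator as a sum of squares}

Let $\check A=[\check Z,\check X]=-A^\dagger$, and normalise the $U(N)$ generators by $\Tr T^aT^b=\delta^{ab}$. Equation (1.14) of \cite{BKS} states that $H=g^2H_1-\frac12g^4H_2$, with $H_1$ as in \eqref{H} and
\begin{equation}\label{bks}
N^2H_2=\sum_\Phi:\!\Tr[A,\check\Phi][\check A,\Phi]\!:+\ \Tr[A,T^a][\check A,T^a]\ .
\end{equation}
Inside the normal ordering, the Jacobi identity gives
\begin{equation}\label{jacobi}
\Tr[A,\check\Phi][\check A,\Phi]=\Tr[A,\Phi][\check A,\check\Phi]-\Tr[A,\check A][\Phi,\check\Phi]\ .
\end{equation}
The first term on the right is $\Tr B_\Phi B_\Phi^\dagger$. The second contains the generator of gauge transformations, ${\cal G}^a=\sum_\Phi\Tr[T^a,\Phi]\check\Phi$. Commuting $\check A$ through ${\cal G}^a$ produces the matrix commutator $[\check A,T^a]$. On gauge invariant operators we therefore have
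\begin{equation}
0=\Tr\big([A,\check A]T^a\big)\,{\cal G}^a=\sum_\Phi:\!\Tr[A,\check A][\Phi,\check\Phi]\!:-\ \Tr[A,T^a][\check A,T^a]\ .
\end{equation}
So the second term of \eqref{jacobi} cancels the last term of \eqref{bks}. This proves \eqref{H}, and with it $H_2\ge0$.

For the upper bound we normal order $(\Tr AA^\dagger)^2$. A single contraction of $\check\Phi$ with $\Phi$ gives $:\!\Tr[A,\check\Phi][\check A,\Phi]\!:$, and the double contraction gives $\Tr[A,T^a][\check A,T^a]$. These add up to \eqref{bks}. Writing $A=A^aT^a$, we are left with the term without contractions,
\begin{equation}
N^2(H_1^2-H_2)=\sum_{a,b}(A^aA^b)(A^aA^b)^\dagger\ \ge\ 0\ ,
\end{equation}
which proves \eqref{ineq}.

\end{document}
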